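\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\B}{\mathrm B}
\newcommand{\cB}{\overline{\mathrm B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{\bf The probability of uniform shrinking\\ under isotropic Brownian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
We show that an isotropic Brownian flow on $\R^d$, $d\ge2$, whose generating field is not divergence-free follows every smooth isotopy with positive probability, to any accuracy on any compact set. In particular it can shrink any ball into any other. This removes the spectral condition of Baxendale and Dimitroff and answers their open question. We then determine how unlikely shrinking is when the covariance is smooth and summable. The probability that a large ball of radius $R$ is mapped into a fixed ball at time $T$ lies between two bounds of the form $\exp(-cR^d/T)$ if $d\ge3$, and of the form $\exp(-cR^2\log^2R/T)$ if $d=2$. An application to the lengths of curves is given.
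\end{quote}

\section{Introduction}

An isotropic Brownian flow (IBF) describes the simultaneous motion of passive tracers in a random velocity field which is white in time and statistically invariant under rigid motions. The basic theory is due to Baxendale and Harris \cite{BH} and Le Jan \cite{LJ}. When the top Lyapunov exponent is positive, the diameter of a patch of tracers grows linearly in time \cite{CSS,SS}. This paper concerns the opposite event, in which the whole of a large patch is gathered into a small ball.

Baxendale and Dimitroff \cite{BD} proved that the ball of radius $R$ is squeezed into the ball of radius $r$, throughout a given time interval, with positive probability. They assume that for each $\rho\in[r,R]$ the potential spectral measure is not carried by the zeros of $s\mapsto\mathcal J_{d/2}(\rho s)$. They show that this holds exactly when the reproducing kernel Hilbert space of the noise contains a field pointing inwards on the sphere of radius $\rho$. In \cite[Remark 6.1]{BD} they ask whether, failing that, several fields applied in succession can do the job. Squeezing appears again as a hypothesis in \cite[Condition 4.16]{vBD}, where it is verified under the same spectral condition.

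Our first result is that compressibility alone suffices, and that it gives a full support theorem. Our second result is the order of magnitude of the logarithm of the squeezing probability for large $R$. We know of no earlier estimate of this quantity.

The answer is not the one suggested by pushing the boundary sphere inwards. That moves an area of order $R^{d-1}$ at speed $R/T$, and suggests a cost $R^{d+1}/T$. It is cheaper first to drive a branching system of thin channels into the ball, and then to dismantle what is left in parallel, from small scales to large ones. We prove that this strategy is optimal up to a constant factor.

Several of the tools are borrowed. Enlarging a family of controls by Lie brackets of Fourier modes is a standard method of geometric control; see \cite{AS} for the general principle and \cite{AK} for volume-preserving flows on tori. The deterministic part of Section \ref{sec-control} follows Davie's approach to rough differential equations \cite{Da}. Correlation inequalities were applied to small ball probabilities of rough paths by Salkeld \cite{Sa}. Section \ref{sec-cube} uses Whitehead's elementary collapses \cite{Wh}, and its dyadic sum is the one familiar from branched transport \cite{Xia}. For the deterministic cost of deforming balls in Sobolev metrics on diffeomorphism groups, see \cite{BM}.

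Section \ref{sec-IBF} fixes the setting and Section \ref{sec-main} states the results. Sections \ref{sec-rkhs}, \ref{sec-control} and \ref{sec-cube} treat the available controls, the noise and the collapse of a cube. The main theorems are proved in Section \ref{sec-pf} and applied to curves in Section \ref{sec-length}.

\section{Isotropic Brownian flows}\label{sec-IBF}

The setting is that of \cite{BD}. Let $d\ge2$ and let $M(t,x)$ be a centered Gaussian vector field with
$\E[M(t,x)M(s,y)^T]=(s\wedge t)\,b(x-y)$.
We assume that $b$ is $C^4$, that $b(0)=I$ and $b\not\equiv I$, and that $b(x)=O^Tb(Ox)O$ for all orthogonal $O$. Then (see \cite{Ya,BH})
\begin{equation}\label{spec}
b(x)=\mu_0I+\int e^{ip\cdot x}\frac{pp^T}{|p|^2}\,m_P(\dd p)
+\int e^{ip\cdot x}\Big(I-\frac{pp^T}{|p|^2}\Big)m_S(\dd p),
\end{equation}
where $m_P,m_S$ are finite rotation invariant measures on $\R^d\setminus\{0\}$. In the notation of \cite{BD} their radial parts are $\mu_1M_P$ and $\mu_2M_S$. Thus $\mu_1>0$ means $m_P\ne0$, or equivalently that $M$ is not divergence-free.

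Let $v$ be a vector field which is bounded and continuous together with its first two derivatives. The \emph{IBF with drift $v$} is the flow of $C^1$ diffeomorphisms solving
\[
\phi_{s,t}(x)=x+\int_s^tM(\dd u,\phi_{s,u}(x))+\int_s^tv(\phi_{s,u}(x))\,\dd u ;
\]
see \cite[Chapter 4]{Ku}. Its increments are stationary and independent. We write $\phi_t=\phi_{0,t}$. Since $b$ is even, $Db(0)=0$, and the It\^o and Stratonovich forms of the equation coincide.

Let $H$ be the reproducing kernel Hilbert space (RKHS) of $b$. Its elements are bounded Lipschitz vector fields, and it contains $b*f$ for every integrable field $f$. If $u\in L^2([0,T];H)$, the Cameron--Martin theorem says that the law of $M+\int_0^\cdot u_t\,\dd t$ has a density with respect to the law of $M$, with second moment $\exp\int_0^T\|u_t\|_H^2\,\dd t$. Let $\phi^u$ be the flow with drift $v+u_t$. The Cauchy--Schwarz inequality gives, for every measurable set $A$ of flows on $[0,T]$,
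\begin{equation}\label{CM}
\P(\phi\in A)\ \ge\ \P(\phi^u\in A)^2\exp\Big(-\int_0^T\|u_t\|_H^2\,\dd t\Big).
\end{equation}

We write $e^U$ for the time one map of a vector field $U$, and $[U,V]=DV\,U-DU\,V$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Uniform shrinking and expansion}\label{sec-main}

A \emph{smooth isotopy} is a family $(g_t)$ of diffeomorphisms of $\R^d$, smooth in $(t,x)$, with $g_0=\id$.

\begin{theo}\label{thm-supp}
Let $\phi$ be an IBF with drift, and suppose $\mu_1>0$. For every smooth isotopy $(g_t)_{0\le t\le T}$, compact set $K$ and $\ve>0$,
\[
\P\Big(\sup_{t\le T}\sup_{x\in K}|\phi_t(x)-g_t(x)|<\ve\Big)>0.
\]
\end{theo}

\begin{theo}\label{thm-iff}
For an IBF with drift the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu_1>0$.
\item[(b)] $\P(\phi_t(K)\subset U\text{ for all }t\in[T_1,T_2])>0$ whenever $K$ is compact, $U$ is open and nonempty, and $0<T_1<T_2$.
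\item[(c)] $\P(\phi_t(U)\supset K\text{ for all }t\in[T_1,T_2])>0$ for all such $K,U,T_1,T_2$.
\end{enumerate}
\end{theo}

Theorem \ref{thm-iff} covers, for example, the case where $M_P$ is a point mass. There the condition of \cite{BD} fails on an unbounded set of radii.

For the quantitative result we use two conditions on the covariance.

\medskip
\noindent{\bf Condition (D):} $\sum_{y\in\Z^d}\sup_{|x-y|_\infty\le1}\|b(x)\|<\infty$.

\smallskip
\noindent{\bf Condition (S):} $b$ is $C^\infty$, and $m_P$ dominates a positive multiple of Lebesgue measure on some shell $\Sigma=\{s_1<|p|<s_2\}$, where $0<s_1<s_2$.

\medskip
\noindent Put
\[
\Lambda(R)=\begin{cases}R^2\log^2R,&d=2,\\ R^d,&d\ge3.\end{cases}
\]

\begin{theo}\label{thm-rate}
Let $\phi$ be an IBF with drift, fix $r>0$ and $T_2>0$, and let
\[
\pi(R,T_1)=\P\big(\phi_t(\cB(0,R))\subset\B(0,r)\text{ for all }t\in[T_1,T_2]\big).
\]
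There are $c,C,R_0>0$ such that for all $R\ge R_0$ and $0<T_1\le T_2$:
\begin{enumerate}
\item[(i)] under {\rm(D)}, $\ \pi(R,T_1)\le\exp(-c\Lambda(R)/T_1)$;
\item[(ii)] under {\rm(S)}, $\ \pi(R,T_1)\ge\exp(-C\Lambda(R)/T_1)$.
\end{enumerate}
In particular, if $\mu_1>0$ and $b$ is smooth and satisfies {\rm(D)}, then
\[
-\log\pi(R,T_1)\asymp\Lambda(R)/T_1 .
\]
\end{theo}

\begin{remark}
(i) The last assertion follows from the first two. Under (D) the function $b$ is integrable, so $m_P$ has a continuous radial density. If $\mu_1>0$, this density is bounded below on some shell.

(ii) The map $\phi_T^{-1}$ has the law of the time $T$ map of the IBF with drift $-v$ (see \cite[Section 4.2]{Ku}). Hence the same bounds hold for the probability of the expansion $\phi_T(\B(0,r))\supset\cB(0,R)$.

(iii) The constants $c$ and $C$ do not match, and we do not determine the order of $\log\pi$ for covariances which violate (D) or (S).
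\end{remark}

\section{The Lie algebra generated by the RKHS}\label{sec-rkhs}

With the bilinear dot product on $\C^d$,
\begin{equation}\label{wave}
[\xi e^{ip\cdot x},\zeta e^{iq\cdot x}]=i\big((\xi\cdot q)\zeta-(\zeta\cdot p)\xi\big)e^{i(p+q)\cdot x}.
\end{equation}
The next lemma says that the longitudinal waves of a single wavelength generate all waves.

\begin{lemma}\label{lem-alg}
Let $k>0$ and let $V(p)$, $p\in\R^d$, be complex subspaces of $\C^d$. Suppose that $p\in V(p)$ whenever $|p|=k$, and that
\begin{equation}\label{rule}
\xi\in V(p),\ \zeta\in V(q)\quad\Longrightarrow\quad(\xi\cdot q)\zeta-(\zeta\cdot p)\xi\in V(p+q).
\end{equation}
Then $V(z)=\C^d$ for all $z$.
\end{lemma}

\begin{proof}
By scaling take $k=1$. For unit vectors $p,q$ we get $(p\cdot q)(q-p)\in V(p+q)$. The choice $q=-p$ shows that $V(0)=\C^d$. If $0<|z|<\sqrt2$ and $e\perp z$ is a unit vector, take $p,q=z/2\mp(1-|z|^2/4)^{1/2}e$. Then $p\cdot q=|z|^2/2-1\ne0$, so $e\in V(z)$. Thus $z^\perp\subset V(z)$.

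Now let $0<|z|<1$. Choose a unit vector $q\perp z$ and put $p=z-q$. Then $0<|p|<\sqrt2$ and $p$ is not parallel to $q$, so there is $\xi\in p^\perp\subset V(p)$ with $\xi\cdot q\ne0$. By \eqref{rule} with $\zeta=q$, we have $(\xi\cdot q)q+\xi\in V(z)$. The product of this vector with $z$ is $\xi\cdot q\neq0$. Hence $V(z)=\C^d$.

Finally, suppose $z\ne0$ and $V(z/3)=V(2z/3)=\C^d$. Taking $\xi=z$ in \eqref{rule} shows that $V(z)$ contains the range of the invertible map $\zeta\mapsto\frac23|z|^2\zeta-\frac13(\zeta\cdot z)z$. So a ball on which $V=\C^d$ can always be enlarged by the factor $3/2$.
\end{proof}

We shall use the product formulas
\begin{equation}\label{prod}
\big(e^{V/n}e^{U/n}\big)^n\to e^{U+V},\qquad
\big(e^{-V/\sqrt n}e^{-U/\sqrt n}e^{V/\sqrt n}e^{U/\sqrt n}\big)^n\to e^{[U,V]} .
\end{equation}
By Taylor's formula the bracketed factors differ from $e^{(U+V)/n}$ and $e^{[U,V]/n}$ by $O(n^{-3/2})$. So for $U,V\in C_b^\infty$, Gronwall's lemma gives uniform convergence, and the partial products follow the limiting flow uniformly. Put
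\[
\omega(x)=(1+|x|)^{-d-1},\qquad\|f\|_\omega=\sup_x|f(x)|/\omega(x).
\]
For Schwartz fields the error of a factor is $O(n^{-3/2}\omega(x))$ and all displacements are bounded. In that case the errors in \eqref{prod} tend to zero in $\|\cdot\|_\omega$.

A \emph{control path} is the flow $(\xi_s)_{0\le s\le1}$ of $\dot\xi_s=u_s(\xi_s)$, where $u:[0,1]\to H$ is a step function. A path of maps is \emph{reachable} if it is a limit of control paths, uniformly on $[0,1]\times K$ for every compact $K$. Limits in this sense and concatenations of reachable paths are reachable.

\begin{propo}\label{prop-reach}
If $\mu_1>0$, every compactly supported smooth isotopy is reachable.
\end{propo}

\begin{proof}
Let $\mathfrak g$ be the set of fields $w\in C_b^\infty$ such that $(e^{saw})_{0\le s\le1}$ is reachable for all $a\in\R$. It contains $H\cap C_b^\infty$, and it is a Lie algebra by \eqref{prod}. By Gronwall's lemma it contains every $w\in C_b^\infty$ which is a locally uniform limit of its elements.

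For a complex function $\theta$ with $\hat\theta\in C_c^\infty$, \eqref{spec} gives
\[
(b*\nabla\theta)(x)=i\int e^{ip\cdot x}\,p\,\hat\theta(p)\,m_P(\dd p).
\]
This field lies in $\mathfrak g+i\mathfrak g$. Fix $k>0$ in the support of $M_P$. Every $p_0$ with $|p_0|=k$ is in the support of $m_P$. Letting $\hat\theta\ge0$ concentrate at $p_0$ with $\int\hat\theta\,\dd m_P=1$, we obtain $p_0e^{ip_0\cdot x}\in\mathfrak g+i\mathfrak g$.

By \eqref{wave}, Lemma \ref{lem-alg} applies to $V(p)=\{\xi:\xi e^{ip\cdot x}\in\mathfrak g+i\mathfrak g\}$. Hence $\mathfrak g$ contains all real trigonometric polynomial fields, and therefore all of $C_b^\infty$. A compactly supported smooth isotopy is a uniform limit of concatenations of flows of such fields.
\end{proof}

Since homotheties can be cut off to give compactly supported isotopies, finitely many fields of $H$ applied in succession shrink any given ball. This answers the question in \cite[Remark 6.1]{BD}.

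For Theorem \ref{thm-rate} we need controls which are localized in space. Assume (S), and let $\mathcal U$ be the space of real gradient fields $U$ with $\hat U\in C_c^\infty(\Sigma)$.

\begin{propo}\label{prop-local}
Under {\rm(S)}, $\mathcal U\subset H$ and $\|U\|_H\le C\|U\|_{L^2}$ on $\mathcal U$. Moreover, let $g=e^{w_2}\circ e^{w_1}$ with $w_1,w_2\in C_c^\infty$, and let $\ve>0$. Then there is a step function $u:[0,1]\to\mathcal U$ whose control path satisfies $\|\xi_1-g\|_\omega\le\ve$.
\end{propo}

\begin{proof}
Let $U\in\mathcal U$, take finitely many $x_j,\zeta_j\in\R^d$, and put $\nu(p)=\sum_j\zeta_je^{ip\cdot x_j}$. Since $\hat U(p)$ is parallel to $p$, Fourier inversion and (S) give
\[
\Big|\sum_jU(x_j)\cdot\zeta_j\Big|^2\le C\|U\|_{L^2}^2\int_\Sigma\frac{|p\cdot\nu(p)|^2}{|p|^2}\,\dd p
\le C\|U\|_{L^2}^2\sum_{j,l}\zeta_j\cdot b(x_j-x_l)\zeta_l .
\]
This is the usual criterion for $U\in H$ with the stated norm bound.

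Let $\mathfrak h$ be the closure, in the space $\mathcal S$ of Schwartz fields, of the Lie algebra generated by $\mathcal U$. It is invariant under translations. Hence $\mathfrak h_\C=\mathfrak h+i\mathfrak h$ is invariant under convolution with scalar Schwartz functions. Put $V(p)=\{\hat Z(p):Z\in\mathfrak h_\C\}$. Clearly $p\in V(p)$ for $p\in\Sigma$.

To check \eqref{rule}, let $\xi=\hat Z_1(p)$ and $\zeta=\hat Z_2(q)$. Multiply $\hat Z_1$ by $\theta_n(\cdot-p)$ and $\hat Z_2$ by $\theta_n(\cdot-q)$, where the $\theta_n$ are real even bump functions with $\int\theta_n^2=1$ and supports shrinking to $0$. The Fourier transform at $p+q$ of the bracket of the resulting fields tends to $i(2\pi)^{-d}((\xi\cdot q)\zeta-(\zeta\cdot p)\xi)$. Since $V(p+q)$ is closed, \eqref{rule} holds.

By Lemma \ref{lem-alg}, near each frequency there are $d$ elements of $\mathfrak h_\C$ whose Fourier transforms form a basis of $\C^d$. By a partition of unity, every $w$ with $\hat w\in C_c^\infty$ is a finite sum of convolutions of elements of $\mathfrak h_\C$ with scalar Schwartz functions. Hence $\mathfrak h=\mathcal S$.

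Consider the maps which are $\|\cdot\|_\omega$-limits of time one maps of $\mathcal U$-valued step controls. If two Lipschitz maps $g,g'$ have this property, so does $g\circ g'$, because
\[
|\xi(\xi'(x))-g(g'(x))|\le\|\xi-g\|_\omega\,\omega(\xi'(x))+\mathrm{Lip}(g)\|\xi'-g'\|_\omega\,\omega(x)
\]
and $|\xi'(x)-x|$ stays bounded. By \eqref{prod} and Gronwall's lemma, the fields $w\in\mathcal S$ such that all $e^{aw}$, $a\in\R$, have this property form a closed Lie algebra. It contains $\mathcal U$, so it is $\mathcal S$.
\end{proof}

\section{Controlling the noise}\label{sec-control}

The control theorem \cite[Theorem 5.1]{BD}, which builds on \cite{DKK}, states the following. For $V\in H$, $K$ compact and $T,\delta>0$, the event $\{\sup_{t\le T}\sup_K|\phi_{\theta t}-e^{tV}|<\delta\}$ has positive probability for all sufficiently small $\theta>0$. Apply it to each step of a control and use the independence of increments. We find that for every reachable path $(g_s)$, compact $K$ and $\delta>0$,
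\begin{equation}\label{fast}
\P\Big(\sup_{s\le1}\sup_K|\phi_{\theta s}-g_s|<\delta\Big)>0\qquad\text{for all sufficiently small }\theta>0.
\end{equation}

For the lower bound in Theorem \ref{thm-rate}, the noise has to be kept small on a large region at a cost proportional to its volume. The next result does this without any assumption on the decay of correlations. It uses Royen's Gaussian correlation inequality \cite{Ro}: for a centered Gaussian measure $\gamma$ and closed symmetric convex sets $A_1,\dots,A_N$, we have $\gamma(\bigcap A_i)\ge\prod\gamma(A_i)$. The inequality extends from $\R^n$ to separable Hilbert spaces, because such sets are countable intersections of slabs.

\begin{propo}\label{prop-quiet}
Let $b$ be smooth and let $\psi$ be the IBF without drift. For each $\eta>0$ there is $T>0$ such that, for every finite $\mathcal Y\subset\Z^d$,
\[
\P\big(|\psi_t(x)-x|+\|D\psi_t(x)-I\|\le\eta\text{ for all }t\le T,\ x\in\mathcal Y+[0,1]^d\big)\ge e^{-|\mathcal Y|}.
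\]
\end{propo}

\begin{proof}
Write $z=(x,A)\in\R^{d'}$, where $A$ is a matrix and $d'=d+d^2$. Fix $\chi\in C_c^\infty(\R^{d'})$ equal to $1$ on $\{|x|_\infty\le2,\ \|A-I\|\le1\}$. For $y\in\mathcal Y$ let
\[
X^y(t,z)=\chi(z)\big(M(t,y+x),\,DM(t,y+x)A\big),
\]
and let $Z^y_t$ be the Stratonovich flow of this field. Until it leaves $\{\chi=1\}$, the process $Z_t^y(x,I)$ equals $(\psi_t(y+x)-y,D\psi_t(y+x))$. It therefore suffices, for $0<\eta\le1$, to obtain
\begin{equation}\label{goal}
\sup_{t\le T}\sup_z|Z^y_t(z)-z|\le C\eta\quad\text{for all }y\in\mathcal Y
\end{equation}
with probability at least $e^{-|\mathcal Y|}$, where $C$ does not depend on $\eta$. The law of $X^y$ does not depend on $y$, and we often omit this index.

\emph{Step 1: the event.}
Let $\|\cdot\|_s$ be the norm of $H^s(\R^{d'})$, with a fixed integer $s>d'/2+2$. It dominates the $C^2$ norm, and $\|[U,V]\|_s\le C\|U\|_{s+1}\|V\|_{s+1}$. A dyadic subinterval $J$ of $[0,T]$ has level $k$ if its length is $T2^{-k}$. Let $J',J''$ be its left and right halves, let $X_J$ be the increment of $X$ over $J$, and put $\Delta_J=\frac12(X_{J'}-X_{J''})$. Set $\delta_k=\eta2^{-2k/5}$.

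For every $y$ we first require $\|X_{[0,T]}\|_{s+1}\le\delta_0$. Then, at stage $k=0,1,\dots$, we require
\begin{align}
\|\Delta_J\|_{s+1}&\le\delta_k/5&&\text{for all $J$ of level }k,\label{ca}\\
\Big\|\sum_{J\subset I,\ J\text{ of level }k}[\Delta_J,X_J]\Big\|_s&\le\delta_m^2\,2^{-(k-m)/5}&&\text{for all $I$ of level }m\le k.\label{cb}
\end{align}
The increments over the halves of $J$ are $\frac12X_J\pm\Delta_J$, and $\frac12+\frac15<2^{-2/5}$. So the requirements before stage $k$ imply $\|X_J\|_{s+1}\le\delta_k$ at level $k$.

Condition on all increments of level $k$, for all $y$, and suppose that the earlier requirements hold. The variables $\Delta^y_J$ of level $k$ are centered, jointly Gaussian and independent of the conditioning. Those belonging to different $J$ are independent, and $\E\|\Delta_J\|_{s+1}^2=CT2^{-k}$. The sum in \eqref{cb} is therefore conditionally centered Gaussian, with second moment at most
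\[
C2^{k-m}\delta_k^2T2^{-k}=CT\eta^22^{-m-4k/5}.
\]
In both \eqref{ca} and \eqref{cb}, the squared threshold divided by the second moment is thus at least $c\eta^22^{k/5}/T$. A centered Gaussian vector $G$ in a Hilbert space satisfies $\P(\|G\|^2>a\,\E\|G\|^2)\le2e^{-a/4}$. Hence, for a fixed $y$, stage $k$ fails with conditional probability at most
\[
q_k=6\cdot2^k\exp(-c\eta^22^{k/5}/T).
\]
The initial requirement fails with probability at most $q_0$.

Under the conditioning, the requirements of stage $k$ for each $y$ define a closed symmetric convex set of the variables $\Delta_J^y$. Apply Royen's inequality to the initial requirement and then at each stage. All requirements hold with probability at least $\big((1-q_0)\prod_{k\ge0}(1-q_k)\big)^{|\mathcal Y|}$, and this is at least $e^{-|\mathcal Y|}$ if $T$ is small.

\emph{Step 2: the event implies \eqref{goal}.}
For $I$ of level $m$ put
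\[
A_I=\frac12\sum_{J\subset I}[\Delta_J,X_J],\qquad\Phi_I=\id+X_I+\tfrac12DX_I\,X_I+A_I,
\]
where the sum runs over all dyadic $J\subset I$, level by level. Since $[\Delta_J,X_J]=[X_{J'},X_{J''}]$, its partial sums are the Riemann sums of the L\'evy area $\frac12\int_I[X(t)-X(\min I),X(\dd t)]$, and
\[
A_I=A_{I'}+A_{I''}+\tfrac12[X_{I'},X_{I''}].
\]
On our event $\|X_I\|_{C^2}\le C\delta_m$ and $\|A_I\|_{C^2}\le C\delta_m^2$. Taylor's formula and the last identity then give
\[
\sup|\Phi_{I''}\circ\Phi_{I'}-\Phi_I|\le C\delta_m^3,\qquad\mathrm{Lip}(\Phi_{I''})\le1+C\delta_m .
\]
Fix $z$, and for $I=[t,t']$ let $R_I=Z_{t'}(z)-\Phi_I(Z_t(z))$. It follows that
\begin{equation}\label{sew}
|R_I|\le(1+C\delta_m)(|R_{I'}|+|R_{I''}|)+C\delta_m^3 .
\end{equation}

The map $\Phi_J$ is the second order Stratonovich--Taylor expansion of an equation with smooth compactly supported coefficients. Hence, without any conditioning, $\E|R_J|\le C|J|^{3/2}$. So the sum of $|R_J|$ over level $k$ tends to zero almost surely. Iterating \eqref{sew}, and using $\prod(1+C\delta_k)\le C$, we get
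\[
|R_I|\le C\sum_{k\ge m}2^{k-m}\delta_k^3\le C\delta_m^3 .
\]
Thus $Z_t(z)$ changes by at most $C\delta_m$ over each dyadic interval of level $m$. Summing over $m$ gives \eqref{goal} for a countable dense set of $z$, and then for all $z$ by continuity.
\end{proof}

\section{Collapsing a cube in parallel}\label{sec-cube}

A \emph{cell} is a product of integer points and open intervals $(j,j+1)$, $j\in\Z$. We identify a union of cells with the set of its cells. A \emph{complex} is a compact union of cells.

Let $\mathcal A$ be a finite set of cells. A pair $(\tau,\sigma)$ of cells of $\mathcal A$ is \emph{free} if $\tau$ is a facet of $\sigma$ and lies in the closure of no third cell of $\mathcal A$. Removing a free pair from a complex leaves a complex. A \emph{round} removes a nonempty family of disjoint free pairs, and a \emph{schedule} is a sequence of rounds. If round $j$ removes $m_j$ pairs, the \emph{cost} of the schedule is $\sum_j\sqrt{m_j}$.

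Three observations will be used repeatedly. A schedule for a relatively open subset of $\mathcal A$ can be run in $\mathcal A$. Running $N$ copies of a schedule simultaneously, in disjoint relatively open subsets, multiplies its cost by $\sqrt N$. If some of the pairs of a schedule have been removed in advance, the rest of the schedule remains valid and costs no more.

\begin{propo}\label{prop-cube}
For $\ell=2^n\ge2$, some schedule of cost at most $C\Lambda(\ell)^{1/2}$ reduces the complex $[-\ell,\ell]^d$ to $\{0\}$.
\end{propo}

\begin{proof}
Let $P_k^n$ be the open cube $(0,\ell)^k$ without its \emph{corner cell} $(0,1)^k$, and let $P_0^n=\emptyset$. The \emph{axis pairs} of $P_k^n$ are
\[
\big(\{t\}\times(0,1)^{k-1},\ (t,t+1)\times(0,1)^{k-1}\big),\qquad 1\le t<\ell,
\]
and their images under permutations of the coordinates. By induction on $k$ and then on $n$, we construct a schedule which empties $P_k^n$ and contains all axis pairs. Its cost $p_k(n)$ will satisfy $p_k(0)=0$ and
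\begin{equation}\label{rec}
p_k(n+1)\le2^{k/2}p_k(n)+C_k\Big(2^n+\max_{j<k}p_j(n)\Big).
\end{equation}

Such schedules also empty $E_k^n=[0,\ell)\times(0,\ell)^{k-1}$, at cost at most $1+p_k(n)+p_{k-1}(n)$. Indeed, remove the corner cell of the open cube together with the corner cell of the attached facet; we call this the \emph{corner pair}. Then empty the copies of $P_k^n$ and $P_{k-1}^n$ which remain, in that order.

To pass from $n$ to $n+1$, divide $(0,2\ell)$ into $\mathsf a=(0,\ell)$, $\mathsf m=\{\ell\}$ and $\mathsf b=(\ell,2\ell)$. This divides $(0,2\ell)^k$ into \emph{coarse cells}, which are words of length $k$ in these letters. All of them except $\mathsf a^k$ fall into the pairs
\[
(\tau,\sigma)=(\mathsf a^{i-1}\mathsf m\,w,\ \mathsf a^{i-1}\mathsf b\,w),\qquad1\le i\le k.
\]
Order the pairs by decreasing dimension of $\sigma$, and then by decreasing $i$. With $\mathsf a^k$ deleted, each pair is free among the coarse cells when its turn comes. To see this, consider a third coarse cell whose closure contains $\tau$. It is $\mathsf a^k$, or it belongs to a pair of higher dimension, or it is $\mathsf a^iw$ and belongs to a pair of the same dimension with larger $i$.

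We now empty $P_k^{n+1}$ in three steps.
\begin{enumerate}
\item Remove the axis pairs of $\mathsf a^k$ one at a time, in order of increasing $t$. Then go through the coarse pairs with $\dim\sigma=k$ in order. For each, remove its corner pair and then the axis pairs of $\sigma$. The corner pair is free, because the other unit cube adjacent to the corner cell of $\tau$ is the last cube on the $i$-th axis of $\mathsf a^iw$, which is already gone. This step costs at most $C_k\ell$. It includes all axis pairs of $P_k^{n+1}$.
\item Run the schedule for $P_k^n$ simultaneously in all $2^k$ coarse cells of dimension $k$, omitting the axis pairs. This costs at most $2^{k/2}p_k(n)$.
\item Of each coarse pair with $\dim\sigma=k$ there remains a relatively open copy of $P_{k-1}^n$. Empty these. Then empty the other coarse pairs in order. Each is a copy of some $E_j^n$ with $j<k$, and is relatively open when its turn comes. This step costs at most $C_k(1+\max_{j<k}p_j(n))$.
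\end{enumerate}
This proves \eqref{rec}. It follows in turn that $p_1(n)\le C2^n$, that $p_2(n)\le Cn2^n$, and that $p_k(n)\le C_k2^{kn/2}$ for $k\ge3$.

Finally, regard $[-\ell,\ell]^d$ as a complex of the grid $\ell\Z^d$. Collapsing one coordinate after another reduces it to $\{0\}$ by removing fewer than $5^d$ free coarse pairs. Each is a copy of some $E_k^n$ with $k\le d$, and is relatively open when it is removed. Adding their costs gives the result.
\end{proof}

We next realize the removal of a free pair by a diffeomorphism. Let $N_a(\rho)$ be the closed $a$-neighborhood of a cell $\rho$ in the norm $|\cdot|_\infty$.

\begin{lemma}\label{lem-move}
Let $\tau$ be a facet of a cell $\sigma$. There is a map $g=e^{w_2}\circ e^{w_1}$, with $w_1,w_2\in C_c^\infty$, which has the following property. Suppose that $(\tau,\sigma)$ is free in a complex $K$, that $\rho\in K$, and that $x\in N_a(\rho)$ with $a\le\frac14$.
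\begin{enumerate}
\item[(i)] If $\rho\notin\{\tau,\sigma\}$, then $g(x)\in N_a(\rho)$.
\item[(ii)] If $\rho\in\{\tau,\sigma\}$, then $g(x)\in N_{1/8}(\rho')$ for some facet $\rho'\ne\tau$ of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $\sigma=(0,1)^k\times\{0\}^{d-k}$, and let $\tau$ be its facet in $\{x_1=0\}$. Put
\[
w_1(x)=-L_1\chi(x)(\sin2\pi x_1,\dots,\sin2\pi x_d),
\]
where $0\le\chi\in C_c^\infty$ equals $1$ on $N_3(\sigma)$. Its flow moves each coordinate monotonically towards the nearest integer. So it moves points by at most $\frac12$ in $|\cdot|_\infty$, and it maps each box $N_a(\rho)$ into itself. For large $L_1$, the map $e^{w_1}$ sends $N_{1/4}(\rho)\cap N_2(\sigma)$ into $N_{1/16}(\rho)$ for every cell $\rho$.

Put $w_2=L_2fe_1$, where $f\ge0$ is smooth and is positive exactly on
\[
Q=(-\tfrac14,\tfrac{15}{16})\times(\tfrac1{16},\tfrac{15}{16})^{k-1}\times(-\tfrac14,\tfrac14)^{d-k}.
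\]
Looking at each coordinate, we see that $N_{1/16}(\rho)$ meets $Q$ only if the closure of $\rho$ contains $\tau$. For $\rho\in K$ this means $\rho\in\{\tau,\sigma\}$. Also $e^{w_1}(x)\notin Q$ if $x\notin N_2(\sigma)$. In case (i), therefore, $e^{w_2}$ fixes $e^{w_1}(x)$, and the assertion follows.

In case (ii), $y=e^{w_1}(x)$ lies in $N_{1/16}(\sigma)$. The flow of $w_2$ keeps it there and changes only its first coordinate. If $y_i\notin[\frac18,\frac78]$ for some $2\le i\le k$, the point stays within $\frac18$ of a facet on which the $i$-th coordinate is constant. Otherwise $f$ is bounded below along its path for as long as its first coordinate is at most $\frac78$. For large $L_2$ it then ends within $\frac18$ of the facet in $\{x_1=1\}$.
\end{proof}

\section{Proofs for Section \ref{sec-main}}\label{sec-pf}

\begin{proof}[\bf Proof of Theorem \ref{thm-supp}]
Cut off the generating field $w_t$ of $g_t$ away from the trajectories starting in $K$, and then enlarge $K$. We may thus assume that $K$ is a closed ball containing the supports of all $w_t$, so that $g_t(K)=K$. Let $K_1$ be the closed unit neighborhood of $K$, and let $\ve<\frac14$.

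We claim that for all small $h>0$, all $t\le T-h$ and all $\delta>0$, the event
\begin{equation}\label{step}
\sup_{s\le h}\sup_{K_1}|\phi_s-\id|\le4\ve,\qquad\sup_{K_1}|\phi_h-g_{t+h}\circ g_t^{-1}|<\delta
\end{equation}
has positive probability.

Take $\chi\in C_c^\infty$ equal to $1$ on $K_1$. The process $\chi(\phi_s-\id)$ starts at $0$ and is continuous in the separable space of $C^1$ fields supported in $\operatorname{supp}\chi$. For small $h$, the support of its law on $[0,h]$ therefore contains a continuous path $(f_s)$ with $\sup_s\|f_s\|_{C^1}\le\ve$. We also require $h\sup|w|\le\ve$.

Mollify $f_h$ to obtain $f\in C_c^\infty$ with $\|f\|_{C^1}\le\ve$, as close to $f_h$ in the uniform norm as we wish. Concatenate the isotopies $(\id+sf)^{-1}$ and $g_{t+sh}\circ g_t^{-1}$, $0\le s\le1$. The resulting path is reachable by Proposition \ref{prop-reach}. It moves points by at most $2\ve$, and it ends at $g_{t+h}\circ g_t^{-1}\circ(\id+f)^{-1}$.

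Now consider two events. The first is that $\phi_s$ closely follows $\id+f_s$ on $K_1$ for $s\le h-\theta$. The second is that the increment of the flow over $[h-\theta,h]$ closely follows the concatenated path on a large ball. They are independent, and for small $\theta$ both have positive probability, by the choice of $(f_s)$ and by \eqref{fast}. Since $f_{h-\theta}\to f_h$, together they imply \eqref{step} once $\theta$ and the approximation errors are small enough. This proves the claim.

Choose such an $h$ with $T/h$ an integer. Impose \eqref{step} on the increment over each interval $[jh,(j+1)h]$, with $t=jh$. These events are independent. The maps $g_{t+h}\circ g_t^{-1}$ are Lipschitz, so for small $\delta$ we have $\sup_K|\phi_{jh}-g_{jh}|\le\ve$ for all $j$. At intermediate times the error is at most $6\ve$. As $\ve$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-iff}]
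Assume (a), and choose balls $\cB(x_0,2\rho)\subset U$ and $\cB(0,R)\supset K$. Take an isotopy of affine maps which is constant for $t\ge T_1$ and then maps $K$ into $\B(x_0,\rho)$. Theorem \ref{thm-supp} with $\ve=\rho$ gives (b).

For (c), take instead an isotopy which maps $\cB(x_0,\rho)$ onto $\cB(0,R+1)$ for $t\ge T_1$, and let $\ve=\frac12$. By Brouwer's theorem, a continuous map which is within $\frac12$ of $g_t$ on $\cB(x_0,\rho)$ covers $\cB(0,R)$.

If $\mu_1=0$, then $\dv M=0$, and Liouville's formula gives $|\log\det D\phi_t|\le t\|\dv v\|_\infty$. Take $K=\cB(0,R)$ and $U=\B(0,r)$ with $r<R$. Comparing volumes shows that both events have probability zero when $T_1\|\dv v\|_\infty<d\log(R/r)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-rate}(i)]
Write $B=\cB(0,R)$ and $T=T_1$. Let
\[
G(z)=\begin{cases}\log(1+|z|^2),&d=2,\\(1+|z|^2)^{-d},&d\ge3,\end{cases}
\qquad F_t=\int_BG(\phi_t(x)-x)\,\dd x .
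\]
In both cases $|\nabla G(z)|\le C(1+|z|)^{-d/2}$. By It\^o's formula, the martingale part $N$ of $F$ satisfies
\[
\frac{\dd\langle N\rangle_t}{\dd t}=\int_B\int_B\nabla G(\phi_t(x)-x)\cdot b(\phi_t(x)-\phi_t(x'))\nabla G(\phi_t(x')-x')\,\dd x\,\dd x'.
\]
For $y\in\Z^d$ let $A_y=\{x\in B:\phi_t(x)\in y+[0,1)^d\}$. Among sets of given volume, the integral of $|x-y|^{-d/2}$ is largest over a ball centered at $y$. Hence
\[
\alpha_y:=\int_{A_y}|\nabla G(\phi_t(x)-x)|\,\dd x\le C\int_{A_y}|x-y|^{-d/2}\,\dd x\le C|A_y|^{1/2}.
\]
The sets $A_y$ partition $B$. By (D) and Young's inequality on $\Z^d$,
\begin{equation}\label{qv}
\frac{\dd\langle N\rangle_t}{\dd t}\le C\sum_y\alpha_y^2\le C|B| .
\end{equation}

Let $d=2$. Then $F_0=0$, and the drift of $F$ is at most $C|B|$, because $\nabla G$, $\Delta G$ and $v$ are bounded. If $\phi_T(B)\subset\B(0,r)$, then every $x\in B$ with $|x|\ge R/2$ has moved by at least $R/2-r$. For large $R$ this gives $F_T\ge c|B|\log R$, and hence $N_T\ge c|B|\log R$. By \eqref{qv} and the exponential martingale inequality, the probability of this is at most $\exp(-c|B|\log^2R/T)$.

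Let $d\ge3$. Now $|\nabla G|+|\Delta G|\le CG$, so the drift of $F$ is at least $-\kappa F$ for a constant $\kappa\ge0$. Thus
\[
e^{\kappa T}F_T\ge|B|+\int_0^Te^{\kappa t}\,\dd N_t .
\]
If $\phi_T(B)\subset\B(0,r)$, then $F_T\le\int_{\R^d}\sup_{|z|\le r}G(z-x)\,\dd x$, a constant independent of $R$. For large $R$ the stochastic integral must therefore be at most $-|B|/2$. By \eqref{qv} this has probability at most $\exp(-c|B|/T)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-rate}(ii)]
Choose the unit of length so that $r=2\sqrt d$. This preserves (S), and the normalization $b(0)=I$ plays no part in what follows. Let $\ell=2^n$ with $R\le\ell<2R$. We first show that there is $T_*\in(0,1]$, independent of $R$, such that
\begin{equation}\label{mainlow}
\P\big(\phi_T([-\ell,\ell]^d)\subset\B(0,r/2)\big)\ge\exp(-C\Lambda(\ell)/T)\qquad\text{for }0<T\le T_* .
\end{equation}

\emph{Step 1: the control.}
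Choose $C_0=C_0(d)$ such that $\sum_{z\in\Z^d}\omega(x-z)\le C_0$ for all $x$, and $\omega(x)\le C_0\omega(x')$ whenever $|x-x'|_\infty\le2$. Put $\ve=2^{-d-5}C_0^{-2}$.

The \emph{site} of a pair $(\tau,\sigma)$ is the vertex of $\sigma$ with the smallest coordinates. Its \emph{type} is its class modulo translations; there are finitely many types. For each type $\kappa$, let $g^\kappa$ be the map of Lemma \ref{lem-move} for the pair of that type with site $0$. Proposition \ref{prop-local} gives a step control $u^\kappa:[0,1]\to\mathcal U$ whose time one map $\xi^\kappa$ satisfies $\|\xi^\kappa-g^\kappa\|_\omega\le\ve$. These controls are now fixed, and
\begin{equation}\label{tail}
|u^\kappa_s(x)|+\|Du_s^\kappa(x)\|\le C(1+|x|)^{-1}\omega(x).
\end{equation}

Let $D\ge10\sqrt d$ be an integer, to be chosen below independently of $R$ and $T$. Take the schedule of Proposition \ref{prop-cube}, and split each round according to type and to site modulo $D\Z^d$. This multiplies the cost by at most a constant. In round $j$ of the new schedule, all $m_j$ pairs have one type $\kappa_j$, and their sites form a $D$-separated set $S_j$. The cost $W=\sum_j\sqrt{m_j}$ satisfies $W^2\le C\Lambda(\ell)$. Let $K_j$ be the complex left after round $j$, and put
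\[
\Omega_j(x)=\sum_{z\in S_j}\omega(x-z).
\]
Each cell is removed at most once, so each lattice point is a site at most $2^d$ times. Hence
\begin{equation}\label{total}
\sum_j\Omega_j(x)\le2^dC_0\qquad\text{for all }x.
\end{equation}

Divide $[0,T]$ into consecutive intervals $[t_{j-1},t_j]$ of lengths $h_j=T\sqrt{m_j}/W$, and define
\[
u_{t_{j-1}+sh_j}(x)=\frac1{h_j}\sum_{z\in S_j}u_s^{\kappa_j}(x-z),\qquad0\le s<1.
\]
The sum belongs to $\mathcal U$ and is bounded by $C\Omega_j$. Also $\int\Omega_j^2\le C_0\int\Omega_j\le Cm_j$. By Proposition \ref{prop-local},
\begin{equation}\label{energy}
\int_0^T\|u_t\|_H^2\,\dd t\le C\sum_j\frac{m_j}{h_j}=\frac{CW^2}T\le\frac{C\Lambda(\ell)}T .
\end{equation}

\emph{Step 2: one round.}
Let $\psi$ be the flow of $M$ without drift. By the It\^o--Wentzell formula and uniqueness of solutions, $\phi^u_t=\psi_t\circ Y_t$, where $Y_0=\id$ and
\begin{equation}\label{Y}
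\dot Y_t=D\psi_t(Y_t)^{-1}\,(u_t+v)(\psi_t(Y_t)).
\end{equation}
Let $0<\eta\le\frac12$. While $Y_t$ is at a point where $\|D\psi_t-I\|\le\eta$, its speed in round $j$ is at most $L/h_j$, by \eqref{tail}. Here $L$ is an integer independent of $D,\eta,R$ and $T\le1$. Let $\mathcal G$ be the event that
\[
|\psi_t(x)-x|+\|D\psi_t(x)-I\|\le\eta\qquad\text{for }t\le T,\ |x|_\infty\le\ell+L+1 .
\]
We work on $\mathcal G$.

Consider a trajectory of \eqref{Y} which at time $t_{j-1}$ is at a point $x$ with $|x|_\infty\le\ell+\frac14$. During round $j$ it stays within distance $L$ of $x$. Let $z\in S_j$ be a site nearest to $x$. All other sites of $S_j$ are at distance at least $D/2$ from $x$. Write $y(s)$ for the position at time $t_{j-1}+sh_j$. From \eqref{tail} and \eqref{Y},
\[
\big|y'(s)-u_s^{\kappa_j}(y(s)-z)\big|\le C\big((\eta+D^{-1})\Omega_j(x)+h_j\big).
\]
The three terms come from $\psi$, from the other sites and from $v$. Gronwall's lemma gives
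\[
|y(1)-z-\xi^{\kappa_j}(x-z)|\le C_1\big((\eta+D^{-1})\Omega_j(x)+h_j\big),
\]
with $C_1$ independent of $D,\eta,R,T$. Now fix $D$ and $\eta$ so that $C_1(\eta+D^{-1})\le\ve$. Then
\begin{equation}\label{round}
|y(1)-z-g^{\kappa_j}(x-z)|\le2\ve\,\Omega_j(x)+C_1h_j .
\end{equation}
Choose $T_*\le1$ such that $C_1T_*\le\frac1{16}$ and such that Proposition \ref{prop-quiet} holds for this $\eta$ with time $T_*$. For $T\le T_*$ we have $\P(\mathcal G)\ge e^{-C\ell^d}$.

\emph{Step 3: accumulation of errors.}
For a cell $\rho$ with center $c_\rho$ put
\[
a_j(\rho)=\tfrac18+2\ve C_0\sum_{i\le j}\Omega_i(c_\rho)+C_1t_j .
\]
By \eqref{total} and the choice of $\ve$, we have $\frac18\le a_j(\rho)\le\frac14$. We claim that on $\mathcal G$,
\begin{equation}\label{inv}
Y_{t_j}([-\ell,\ell]^d)\subset\bigcup_{\rho\in K_j}N_{a_j(\rho)}(\rho).
\end{equation}
This is clear for $j=0$. Suppose that a trajectory is at $x\in N_{a_{j-1}(\rho)}(\rho)$ at time $t_{j-1}$, where $\rho\in K_{j-1}$. Let $z\in S_j$ be a nearest site, and let $(\tau,\sigma)$ be its pair. By Lemma \ref{lem-move},
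\[
z+g^{\kappa_j}(x-z)\in N_{a_{j-1}(\rho')}(\rho')
\]
for a cell $\rho'\in K_{j-1}\setminus\{\tau,\sigma\}$ with $|x-c_{\rho'}|_\infty\le2$. The other sites are at distance at least $5\sqrt d$ from $x$, so their pairs do not contain $\rho'$. Thus $\rho'\in K_j$. Since $\Omega_j(x)\le C_0\Omega_j(c_{\rho'})$, estimate \eqref{round} puts the trajectory in $N_{a_j(\rho')}(\rho')$ at time $t_j$. This proves \eqref{inv}.

The last complex is $\{0\}$. So on $\mathcal G$ we have $Y_T([-\ell,\ell]^d)\subset[-\frac14,\frac14]^d$, and hence $\phi^u_T([-\ell,\ell]^d)\subset\B(0,\sqrt d)=\B(0,r/2)$. Now \eqref{CM} and \eqref{energy} give \eqref{mainlow}, because $\ell^d\le C\Lambda(\ell)/T$.

\emph{Step 4: staying in the ball.}
Apply \eqref{mainlow} with $T=\min(T_1,T_*)$, and note that $1/T\le C/T_1$ because $T_1\le T_2$. Consider the event that $\phi_{T,T+t}(\cB(0,r/2))\subset\B(0,r)$ for all $t\le T_2$. It is independent of $\phi_T$, and its probability does not depend on $R$ or $T$. That probability is positive by Theorem \ref{thm-supp} with $g_t=\id$. Multiplying the two probabilities completes the proof.
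\end{proof}

\section{Lengths of curves}\label{sec-length}

Let $v=0$, let $\lambda$ be the top Lyapunov exponent, and let $\Gamma$ be a regular piecewise $C^1$ curve. Write $L_t$ for the length of $\phi_t(\Gamma)$. Dimitroff proved that if $\lambda<0$, then $t^{-1}\log L_t\to\lambda$ almost surely on the event $\{\operatorname{diam}\phi_t(\Gamma)\to0\}$; see \cite[Theorem 7.1]{BD}. In \cite[Proposition 7.2]{BD} this event is shown to have positive probability under the spectral condition at all radii. That condition can now be dropped.

\begin{corollary}
For every IBF with $\lambda<0$ and every such curve $\Gamma$,
\[
\P\big(\operatorname{diam}\phi_t(\Gamma)\to0\ \text{ and }\ t^{-1}\log L_t\to\lambda\ \text{ as }t\to\infty\big)>0 .
\]
\end{corollary}

\begin{proof}
Put $\beta_L=-\partial_1^2b_{11}(0)>0$ and $\beta_N=-\partial_2^2b_{11}(0)$. Then $2\lambda=(d-1)\beta_N-\beta_L$ by \cite{BH,LJ}. If $\mu_1=0$, then $(d-1)\beta_N=(d+1)\beta_L$, which gives $\lambda>0$. Hence $\mu_1>0$.

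As in the proof of \cite[Proposition 7.2]{BD}, the local stable manifold theorem gives $r>0$ such that $\operatorname{diam}\phi_t(\B(0,r))\to0$ with positive probability. This step uses only $\lambda<0$. By Theorem \ref{thm-iff}, $\phi_1(\Gamma)\subset\B(0,r)$ with positive probability. The increments after time $1$ are independent of $\phi_1$, so $\operatorname{diam}\phi_t(\Gamma)\to0$ with positive probability. Dimitroff's theorem gives the assertion about $L_t$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK} A.~Agrachev and B.~Kazandjian. Approximate controllability on the group of volume-preserving diffeomorphisms. arXiv:2601.16939, 2026.

\bibitem{AS} A.~Agrachev and A.~Sarychev. Control in the spaces of ensembles of points. \emph{SIAM J. Control Optim.}, 58:1579--1596, 2020.

\bibitem{vBD} H.~van Bargen and G.~Dimitroff. Isotropic Ornstein--Uhlenbeck flows. arXiv:0811.1107, 2008.

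\bibitem{BM} M.~Bauer and C.~Maor. Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics. arXiv:1910.04834, 2019.

\bibitem{BD} P.~Baxendale and G.~Dimitroff. Uniform shrinking and expansion under isotropic Brownian flows. \emph{J. Theoret. Probab.}, 22:620--639, 2009. arXiv:0901.4414.

\bibitem{BH} P.~Baxendale and T.~E. Harris. Isotropic stochastic flows. \emph{Ann. Probab.}, 14:1155--1179, 1986.

\bibitem{CSS} M.~Cranston, M.~Scheutzow and D.~Steinsaltz. Linear expansion of isotropic Brownian flows. \emph{Electron. Comm. Probab.}, 4:91--101, 1999.

\bibitem{Da} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, article abm009, 2008.

\bibitem{DKK} D.~Dolgopyat, V.~Kaloshin and L.~Koralov. A limit shape theorem for periodic stochastic dispersion. \emph{Comm. Pure Appl. Math.}, 57:1127--1158, 2004.

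\bibitem{Ku} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LJ} Y.~Le Jan. On isotropic Brownian motions. \emph{Z. Wahrsch. Verw. Gebiete}, 70:609--620, 1985.

\bibitem{Ro} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 48:139--145, 2014.

\bibitem{Sa} W.~Salkeld. Small ball probabilities, metric entropy and Gaussian rough paths. arXiv:2002.06447, 2020.

\bibitem{SS} M.~Scheutzow and D.~Steinsaltz. Chasing balls through martingale fields. \emph{Ann. Probab.}, 30:2046--2080, 2002.

\bibitem{Wh} J.~H.~C. Whitehead. Simplicial spaces, nuclei and $m$-groups. \emph{Proc. London Math. Soc.}, 45:243--327, 1939.

\bibitem{Xia} Q.~Xia. Optimal paths related to transport problems. \emph{Commun. Contemp. Math.}, 5:251--279, 2003.

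\bibitem{Ya} A.~M. Yaglom. Some classes of random fields in $n$-dimensional space, related to stationary random processes. \emph{Theory Probab. Appl.}, 2:273--320, 1957.

\end{thebibliography}
\end{document}
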